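# A short pathwise proof of the Collet–Dai Pra–Sartori theorem on critical fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet, Dai Pra and Sartori studied a non-reversible mean-field spin system in a random field. They proved that its critical fluctuations appear on the time scale $N^{1/4}$ and follow a straight line with Gaussian slope. We give a short proof of the full theorem, using a Taylor expansion of the drift, Doob's inequality and the solution of a scalar linear ODE. The proof also gives the optimal rate of convergence, $N^{-1/8}$.

## 1. The theorem

Each site $j=1,\dots,N$ carries two spins $\sigma_j,\omega_j\in\{\pm1\}$ and a field $\eta_j\in\{\pm1\}$ that is constant in time. Write
$$\langle f\rangle=\frac1N\sum_{j=1}^N f(\sigma_j,\omega_j,\eta_j),\qquad m=\langle\sigma\rangle .$$
The spins evolve as a continuous-time Markov chain, with generator $L$, in which
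$$\sigma_j\text{ flips at rate }e^{-\beta\sigma_j\omega_j},\qquad \omega_j\text{ flips at rate }e^{-\gamma\omega_j(m+h\eta_j)} .$$
Here $\beta,\gamma>0$ and $h\ge0$. Put
$$a=\cosh\beta,\qquad b=\sinh\beta,\qquad c=\cosh(\gamma h),\qquad s=\sinh(\gamma h).$$
We assume throughout that the parameters are *critical*, meaning $\gamma=\cosh^2(\gamma h)/\tanh\beta$. Equivalently,
$$\gamma b=ac^2. \tag{1}$$

As in [1, Section 4], the system starts from the neutral equilibrium. That is, the triples $(\sigma_j(0),\omega_j(0),\eta_j)$ are i.i.d., the variables $\sigma,\omega,\eta,\sigma\omega\eta$ have mean zero, and $\omega\eta,\ \sigma\eta,\ \sigma\omega$ have respective means
$$z_*=\frac sc,\qquad y_*=\frac{bz_*}{a},\qquad u_*=\frac{b+sy_*}{a+c}. \tag{2}$$

The fluctuation processes of [1] are $r_N=N^{1/2}\langle\eta\rangle$ and
$$
\begin{aligned}
\bar x_N&=N^{1/4}\,\langle c\sigma+b\omega\rangle,\\
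\bar y_N&=N^{1/4}\big[(c-a)(\langle\sigma\eta\rangle-y_*)+b(\langle\omega\eta\rangle-z_*)\big],\\
\bar z_N&=N^{1/4}\big[\langle\omega\eta\rangle-z_*\big],\\
\bar u_N&=N^{1/4}\big[\langle\sigma\omega\rangle-z_*\langle\sigma\eta\rangle+y_*\langle\omega\eta\rangle-u_*\big],\\
\bar v_N&=N^{1/4}\,2s(a+2c)\,\langle a\sigma-b\omega\rangle,\\
\bar w_N&=N^{1/4}\big[(a+c)^2\langle\sigma\omega\eta\rangle-\tfrac ba\,s(a+2c)\langle\omega\rangle\big].
\end{aligned}
$$

**Theorem 1** (Collet, Dai Pra and Sartori [1, Theorem 4.3]). *Fix $T>0$ and let $N\to\infty$. Then $r_N$ converges in law to a standard Gaussian variable $\mathscr H$. Jointly with this, the process $(\bar x_N(N^{1/4}t))_{t\in[0,T]}$ converges in law to*
$$t\mapsto 2\,\mathscr H\sinh(\beta)\sinh(\gamma h)\,t .$$
*The processes $\bar y_N,\bar z_N,\bar u_N,\bar v_N,\bar w_N$, evaluated at time $N^{1/4}t$, tend to zero in probability, uniformly on $[0,T]$.*

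## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the original one [1, Section 6.3]. It computes the generator of the seven-dimensional process in a Jordan basis and has five steps:

1. Localize the process.
2. Verify the hypotheses of a theorem on collapsing semimartingales, due to Comets and Eisele [2] and extended by Sartori. This is written out for one of the five collapsing coordinates.
3. Remove the localization.
4. Prove tightness in path space.
5. Identify the limit through a martingale problem.

Collet and Dai Pra [3] proved the analogous theorem for the random-field Curie–Weiss model. They use the same scheme, combined with perturbation theory for Markov generators. Collet and Kraaij [4] obtained moderate deviations for that model by Hamilton–Jacobi methods.

The contribution of this note is a proof that needs no collapsing theorem, tightness criterion, convergence of generators or uniqueness for a martingale problem. It treats all the coordinates and uses no result from [1–4]. Its probabilistic inputs are Dynkin's martingale, the Doob and Chebyshev inequalities, and the central limit theorem for coin tosses.

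It also proves more. Let $k=s(a+2c)/(a+c)^2$, and define six *coordinates*:
$$
\begin{aligned}
x&=cm+b\langle\omega\rangle, &\quad v&=am-b\langle\omega\rangle, &\quad w&=\langle\sigma\omega\eta\rangle-km,\\
z&=\langle\omega\eta\rangle-z_*, & y&=\langle\sigma\eta\rangle-y_*, & u&=\langle\sigma\omega\rangle-u_* .
\end{aligned}
$$
Measure their distance from the predicted motion by
$$\Delta(t)=\max\big\{\,|x(t)-2bs\langle\eta\rangle t|,\ |y(t)|,\ |z(t)|,\ |u(t)|,\ |v(t)|,\ |w(t)|\,\big\}.$$

**Theorem 2.** *For every $T>0$, the sequence $N^{3/8}\sup_{t\le TN^{1/4}}\Delta(t)$ is bounded in probability.*

*Theorem 2 implies Theorem 1.* By the definitions,
$$(\bar y_N,\bar z_N,\bar u_N,\bar v_N,\bar w_N)=N^{1/4}\Big((c-a)y+bz,\ \ z,\ \ u-z_*y+y_*z,\ \ 2s(a+2c)v,\ \ (a+c)^2\big(w+\tfrac ka v\big)\Big).$$
So these five processes, at time $N^{1/4}t$, are $O_P(N^{-1/8})$ uniformly on $[0,T]$. The same holds for $\bar x_N(N^{1/4}t)-2bs\,r_Nt$. Finally, $r_N\Rightarrow\mathscr H$ by the central limit theorem. ∎

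No rate for $\bar x_N$ is given in [1]. In Section 4 we show that the exponent in Theorem 2 is optimal, and we weaken the assumption on the initial state.

**Idea and credit.** On the time scale $N^{1/4}$, all the noise accumulated by the dynamics is of order $N^{-3/8}$. This is much smaller than the fluctuations we are after, which are of order $N^{-1/4}$. We can therefore bound the noise once and then argue path by path, as in the fluid-limit method of Kurtz [5] and Darling and Norris [6].

The usual Gronwall step of that method would lose a factor exponential in $N^{1/4}$. We replace it with two observations:

- The five non-critical coordinates form a damped triangular system.
- The only quadratic term in the drift of $x$ contains a damped coordinate as a factor.

Estimating the damped coordinates first is the standard idea of centre manifold theory [7]. Luçon and Poquet [8] use a related strategy for a disorder-induced drift in the Kuramoto model. The critical coordinate $x$ and the constant $k$ are read off from the statement in [1].

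## 3. Proof of Theorem 2

Put $\varepsilon=N^{-1/4}$ and $\delta=N^{-3/8}$, so that
$$\varepsilon^2\le\delta=o(\varepsilon). \tag{3}$$

### Step 1. The drift

Write $D=L/2$, $C=\cosh(\gamma m)$ and $S=\sinh(\gamma m)$. For a sign $\zeta=\pm1$ we have $-\zeta e^{-\zeta\phi}=\sinh\phi-\zeta\cosh\phi$. Hence
$$D\sigma_j=b\omega_j-a\sigma_j,\qquad D\omega_j=(s\eta_j-c\omega_j)\,C+(c-s\omega_j\eta_j)\,S .$$
The field is constant, and $D(\sigma_j\omega_j)=\omega_jD\sigma_j+\sigma_jD\omega_j$ because spins flip one at a time. Averaging over $j$ gives the exact identities
$$
\begin{aligned}
Dm&=-v,\\
D\langle\omega\rangle&=\langle s\eta-c\omega\rangle C+\langle c-s\omega\eta\rangle S,\\
D\langle\omega\eta\rangle&=\langle s-c\omega\eta\rangle C+\langle c\eta-s\omega\rangle S,\\
D\langle\sigma\eta\rangle&=\langle b\omega\eta-a\sigma\eta\rangle,\\
D\langle\sigma\omega\rangle&=\langle b-a\sigma\omega\rangle+\langle s\sigma\eta-c\sigma\omega\rangle C+\langle c\sigma-s\sigma\omega\eta\rangle S,\\
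D\langle\sigma\omega\eta\rangle&=\langle b\eta-a\sigma\omega\eta\rangle+\langle s\sigma-c\sigma\omega\eta\rangle C+\langle c\sigma\eta-s\sigma\omega\rangle S .
\end{aligned} \tag{4}
$$

We claim that, *at any configuration where the six coordinates are $O(\varepsilon)$ and $\langle\eta\rangle=O(\varepsilon^2)$,*
$$Dx=bs\langle\eta\rangle-\gamma bs\,zm+O(\varepsilon^3) \tag{5}$$
and
$$
\begin{aligned}
Dz&=-cz+O(\varepsilon^2),\\
Dy&=-ay+bz,\\
Du&=-(a+c)u+sy+O(\varepsilon^2),\\
Dv&=-(a+c)v+O(\varepsilon^2),\\
Dw&=-(a+c)w+kv+O(\varepsilon^2).
\end{aligned} \tag{6}
$$

Indeed, $(a+c)m=x+v$, so $m$, $\langle\omega\rangle$ and $\langle\sigma\omega\eta\rangle$ are $O(\varepsilon)$. In particular $C=1+O(\varepsilon^2)$ and $S=\gamma m+O(\varepsilon^3)$. We insert this into (4).

- **For $x$.** Since $\langle c-s\omega\eta\rangle=1/c-sz$, the first two lines give
$$Dx=-cv+bs\langle\eta\rangle-bc\langle\omega\rangle+\gamma b\,(1/c-sz)\,m+O(\varepsilon^3).$$
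Here $-cv-bc\langle\omega\rangle=-acm$, which cancels $\gamma bm/c$ by (1).

- **For $z,y,u$.** Use lines three to five. The terms containing $S$ are $O(\varepsilon^2)$, and the constant terms cancel by (2).

- **For $v$.** We have $Dv=(a+c)Dm-Dx$, and $Dx=O(\varepsilon^2)$ by (5).

- **For $w$.** By (1) and (2), $\gamma y_*=cs$ and $\gamma u_*=c^2-c/(a+c)$. Hence $s+\gamma(cy_*-su_*)=(a+c)k$. The last line of (4) therefore reads $D\langle\sigma\omega\eta\rangle=-(a+c)w+O(\varepsilon^2)$. Now subtract $kDm=-kv$.

### Step 2. The noise

For each of the six coordinates $f$, Dynkin's formula says that
$$\xi_f(t)=f(t)-2\int_0^tDf(t')\,dt'$$
is a martingale. Its predictable quadratic variation grows at the rate $\sum(\text{flip rate})\times(\text{jump of }f)^2$, where the sum is over the $2N$ possible flips. The flip rates are bounded and the jumps are $O(1/N)$, so this sum is $O(1/N)$.

Moreover, $\xi_f(0)=f(0)$ is an average of $N$ bounded, centred, i.i.d. variables. By Doob's inequality there is a constant $A=A(\beta,\gamma,h)$ such that
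$$E\sup_{t\le T/\varepsilon}\xi_f(t)^2\le4E\,\xi_f(T/\varepsilon)^2\le\frac{A(1+T/\varepsilon)}{N}\le A(1+T)\,\delta^2 .$$
Also $E\langle\eta\rangle^2=\varepsilon^4$. By Chebyshev's inequality, the event
$$G_K=\Big\{\,|\langle\eta\rangle|\le K\varepsilon^2,\quad \max_f\sup_{t\le T/\varepsilon}|\xi_f(t)|\le K\delta\,\Big\}$$
has probability at least $1-(1+6A(1+T))/K^2$.

It remains to show, for each fixed $K$ and all large $N$, that $\sup_{t\le T/\varepsilon}\Delta(t)=O(\delta)$ on $G_K$.

### Step 3. The pathwise estimate

Fix a right-continuous sample path in $G_K$. All implied constants below depend only on $\beta,\gamma,h,T,K$. Let
$$\tau=\inf\{t\ge0:\Delta(t)\ge\varepsilon\}\wedge(T/\varepsilon).$$
On $[0,\tau)$ we have $|x|\le(1+2bsKT)\varepsilon$, and the other five coordinates are at most $\varepsilon$ in absolute value. So (5) and (6) hold there.

*If a coordinate $f$ satisfies $Df=-\lambda f+O(\delta)$ on $[0,\tau)$ for a constant $\lambda>0$, then $f=O(\delta)$ on $[0,\tau]$.*

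To see this, put $g=f-\xi_f=2\int_0^{\cdot}Df$. This function is continuous and piecewise linear, and $g(0)=0$. Since $\xi_f=O(\delta)$, it satisfies $g'=-2\lambda g+O(\delta)$ almost everywhere on $[0,\tau)$. Therefore, for $t\le\tau$,
$$g(t)=\int_0^te^{-2\lambda(t-t')}\,O(\delta)\,dt'=O(\delta),\qquad\text{and so}\qquad f(t)=g(t)+\xi_f(t)=O(\delta).$$

Apply this to the five lines of (6), from top to bottom, using $\varepsilon^2\le\delta$. We find that $z,y,u,v,w$ are all $O(\delta)$ on $[0,\tau]$.

In particular $zm=O(\varepsilon\delta)$ on $[0,\tau)$, so (5) becomes $Dx=bs\langle\eta\rangle+O(\varepsilon\delta)$. Integrating, for $t\le\tau\le T/\varepsilon$ we get
$$x(t)-2bs\langle\eta\rangle t=\xi_x(t)+O(t\varepsilon\delta)=O(\delta).$$

Thus $\Delta=O(\delta)$ on the closed interval $[0,\tau]$. Since $\delta=o(\varepsilon)$, we have $\Delta(\tau)<\varepsilon$ once $N\ge N_0(\beta,\gamma,h,T,K)$. If $\tau$ were smaller than $T/\varepsilon$, right-continuity would give $\Delta(\tau)\ge\varepsilon$. Hence $\tau=T/\varepsilon$.

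This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two by-products

Neither statement below is needed for Theorem 1. Write $\Delta^*=\sup_{t\le TN^{1/4}}\Delta(t)$.

**Proposition 3** (general initial states). *Let the fields and initial spins have any joint law for which $r_N$ is bounded in probability. Then $\Delta^*=o_P(N^{-1/4})$ if and only if $\Delta(0)=o_P(N^{-1/4})$.*

*Proof.* Necessity is trivial. For sufficiency, choose a deterministic $\delta$ with $N^{-3/8}\le\delta=o(\varepsilon)$ and $P(\Delta(0)>\delta)\to0$. Doob's inequality, applied to $\xi_f-f(0)$ as in Step 2, gives $\lim_{K\to\infty}\liminf_{N\to\infty}P(G_K)=1$. Step 3 used no property of $\delta$ other than (3). ∎

In particular, the fields and initial spins may be dependent, or deterministic.

**Proposition 4** (sharpness). *In the setting of Theorem 2, $\Delta^*$ is not $o_P(N^{-3/8})$.*

*Proof.* Take $\delta=N^{-3/8}$ and suppose that $\Delta^*=o_P(\delta)$. On $G_K$, for large $N$, integrating (5) gives $\sup_{t\le T/\varepsilon}|\xi_x(t)|=O(\Delta^*+\varepsilon^2)$. So the martingale $M=\xi_x-x(0)$ is $o_P(\delta)$ uniformly on $[0,T/\varepsilon]$.

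Let $\theta=\inf\{t:|M(t)|\ge\delta\}\wedge(T/\varepsilon)$. Then $P(\theta=T/\varepsilon)\to1$. Since $|M(\theta)|\le\delta+O(1/N)$, bounded convergence gives $EM(\theta)^2=o(\delta^2)$.

On the other hand, each $\sigma_j$ flips at rate at least $e^{-\beta}$, and such a flip changes $x$ by $\pm2c/N$. Hence
$$EM(\theta)^2\ge\frac{4c^2e^{-\beta}}{N}\,E\theta=\big(4c^2e^{-\beta}T+o(1)\big)\,\delta^2,$$
a contradiction. ∎
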